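\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Optimal bulk universality for free fermions]{Optimal bulk universality for free fermions with arbitrary boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Far from the walls, the ground state of free fermions in a box should not depend on the boundary conditions. We determine the accuracy and the range of this principle. For any self-adjoint realisation of the Laplacian on any open subset of $\R^n$, the configuration of particles in a ball of radius $\ell$, at distance $d$ from the boundary, is within total variation distance $C_n(\ell/d)(1+k\ell)^{(n-1)/2}$ of the infinite Fermi gas with the same Fermi wave number $k$. The bound is sharp in every dimension, even if the Fermi gas may be replaced by any other stationary point process. On an interval, it turns the strong operator convergence proved by Cunden, Mezzadri and O'Connell into convergence in total variation to the sine process, uniformly in the boundary conditions, in every bulk window containing $o(N)$ of the $N$ particles. We also find the exact order of the error, $\ell$ or $\ell^2$, for each individual boundary condition on the interval.
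\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper measures the influence of the boundary on the ground state of non-interacting fermions. Cunden, Mezzadri and O'Connell~\cite[Theorem 1]{CMO} proved that, for every self-adjoint extension of the Laplacian on $(0,2\pi)$, the spectral projections rescaled around an interior point converge strongly to the projection with the sine kernel. Our main result can be summarised as follows.

\smallskip
\emph{Whatever the boundary conditions of an $n$-dimensional box, the fermions in an interior ball containing $o(N^{2/(n+1)})$ particles are asymptotically indistinguishable, by any statistical test, from the infinite Fermi gas. The exponent cannot be increased.}
\smallskip

Here $N$ is the number of particles predicted by Weyl's law.

\subsection{Fermi states}
Let $\Omega\subset\R^n$ be open. A \emph{realisation of the Laplacian} is a self-adjoint operator $H$, on a Hilbert space containing $L^2(\Omega)$, such that $H\varphi=-\Delta\varphi$ for all $\varphi\in C_0^\infty(\Omega)$. This covers all boundary conditions, local or not, as well as flat tori, edges of quantum graphs, and potentials vanishing in $\Omega$. We do not assume that $H$ is bounded below or has discrete spectrum. A \emph{Fermi state} with wave number $k\ge0$ is an operator $P$ with
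\be
\chi_{(-\infty,k^2)}(H)\le P\le\chi_{(-\infty,k^2]}(H).
\ee
It defines a determinantal process in $\Omega$. On the whole space the Fermi state is $P_k=\chi_{[0,k]}(|p|)$, where $p=-i\nabla$, and the process is the Fermi-sphere process of~\cite{TSZ}. For $n=1$ this is the sine process, with kernel $\sin(k(x-y))/(\pi(x-y))$.

As remarked in~\cite{CMO}, strong convergence does not give locally uniform convergence of the kernels, and the convergence of the point processes for general boundary conditions is only stated there as an expectation.

\begin{problem}[Convergence of the processes]\label{prob:1}
Compare the laws of the processes of $P$ and $P_k$ in a window, uniformly in $H$, and on windows as large as possible.
\end{problem}

\subsection{Kernels and counting statistics}
Pointwise estimates of spectral projections by the wave equation go back to Levitan~\cite{Levitan}. Safarov~\cite[Corollary 3.1]{Safarov} gives explicit bounds on the diagonal for non-negative boundary value problems. For Schr\"odinger operators with smooth potentials, Deleporte and Lambert~\cite{DL} proved convergence of the kernels with the optimal rate, and hence convergence in distribution on microscopic windows in every dimension. They also obtained central limit theorems for mesoscopic linear statistics when $n\ge2$. The scale $k^{-(n-1)/(n+1)}$ appears in their work as the one below which the mean of such a statistic may be replaced by its Weyl approximation. We shall see that, below this scale, the entire law in a box is universal.

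The closest quantitative result is due to Cai~\cite{Cai}, and concerns the classical compact groups, that is, the classical boundary conditions on an interval. From the explicit kernels, Cai shows that the \emph{number} of points in a window of $s$ mean spacings is within Wasserstein distance $O(s/N)$ of its sine process counterpart, and within $O(s^2/N^2)$ for the unitary group. These rates are conjectured there to be optimal. We ask the corresponding questions for the whole configuration.

\begin{problem}[Optimality]\label{prob:2}
Show that the answer to Problem~\ref{prob:1} cannot be improved, even by adjusting the limiting process.
\end{problem}

\begin{problem}[Individual boundary conditions]\label{prob:3}
Find the exact order of the error for each self-adjoint extension on the interval.
\end{problem}

The plan of the paper is the following.
\begin{itemize}
\item[(i)] Section~\ref{sec:DPP} contains bounds on the distance between two determinantal processes. In Section~\ref{sec:proj} we enclose $P-P_k$ between two operators that do not depend on $H$.
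\item[(ii)] In Section~\ref{sec:bulk} we solve Problem~\ref{prob:1} (Theorem~\ref{thm:main} and Corollary~\ref{cor:interval}).
\item[(iii)] In Section~\ref{sec:sharp} we solve Problem~\ref{prob:2} for $n\geq2$ (Theorem~\ref{thm:sharp}).
\item[(iv)] In Section~\ref{sec:interval} we solve Problem~\ref{prob:3}, and with it Problem~\ref{prob:2} for $n=1$ (Theorem~\ref{thm:interval}).
\end{itemize}
The letters $c,C$ denote positive constants that may change from line to line. Before Section~\ref{sec:interval} they depend only on $n$. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert--Schmidt and operator norms. The Fourier transform is unitary, and scalar products are linear in the second argument.

\section{Determinantal point processes}\label{sec:DPP}
Let $B\subset\R^n$ be bounded. A trace class operator $0\le K\le1$ on $L^2(B)$ defines a determinantal process $X$, with
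\be
\E\prod_{x\in X}g(x)=\det(1+(g-1)K)
\ee
for bounded $g$; see~\cite{Soshnikov}. We denote by $\TV_B(K,K')$ the total variation distance between the laws of two such configurations. The same notation is used for operators on a larger space, compressed to $L^2(B)$, and for general point processes, restricted to $B$. The distance increases with $B$. The two expectations of a statistic of modulus at most one differ by at most $2\,\TV_B$.

We use two known facts. First, if $K\le K'$, the processes can be coupled so that $X\subset X'$ (Goldman~\cite{Goldman}, Lyons~\cite[Section 3]{Lyons}). Second, bounded positive operators satisfy the Powers--St{\o}rmer inequality~\cite[Lemma 4.1]{PS}
\be
\|\sqrt A-\sqrt{A'}\|_2^2\le\|A-A'\|_1.\label{eq:PS}
\ee

Versions of the next lemma appear in~\cite{CT} for the number of points, in~\cite{Baraud} for the Hellinger distance, and in~\cite{BMEL} for fermionic Gaussian states. Its second part rests on the purification of~\cite{PS}.

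\begin{lem}\label{lem:TV}
For trace class operators $0\le K,K'\le1$ on $L^2(B)$,
\begin{align}
\TV_B(K,K')&\le\|K-K'\|_1,\label{eq:TV1}\\
\TV_B(K,K')^2&\le\|\sqrt K-\sqrt{K'}\|_2^2+\|\sqrt{1-K}-\sqrt{1-K'}\|_2^2.\label{eq:TV2}
\end{align}
\end{lem}
\begin{proof}
If $K\le K'$, the monotone coupling gives $\TV_B\le\E(\#X'-\#X)=\Tr(K'-K)$. In general, let $R=K'-K$ have positive part $R_+$, and put $L_j=(1-\frac1m)(K+\frac jmR)$ for $0\le j\le m$. The operator $L_j+\frac1m(1-\frac1m)R_+$ lies below $1$ and above both $L_j$ and $L_{j+1}$. Hence $\TV_B(L_j,L_{j+1})\le\|R\|_1/m$. Since $L_0\le K$ and $L_m\le K'$, we get $\TV_B(K,K')\le\|R\|_1+\Tr(K+K')/m$. Letting $m\to\infty$ proves~\eqref{eq:TV1}.

By~\eqref{eq:PS} and~\eqref{eq:TV1}, it suffices to prove~\eqref{eq:TV2} when $K$ and $K'$ have range in a space $V\simeq\C^m$. Define an isometry $W\colon V\to L^2(B)\oplus\C^m$ by $Wv=(\sqrt Kv,\sqrt{1-K}v)$, and let $\varPsi$ be the Slater determinant of the images of an orthonormal basis. Then $|\varPsi|^2$ is the density of the process with kernel $WW^*$ on $B\sqcup\{1,\dots,m\}$, whose restriction to $B$ has kernel $K$. Define $W'$ and $\varPsi'$ likewise. By the Cauchy--Schwarz inequality, $\TV_B^2\le1-|\langle\varPsi,\varPsi'\rangle|^2$. The operator $G=W^*W'W'^*W$ satisfies $0\le G\le1$, so
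\[
1-|\langle\varPsi,\varPsi'\rangle|^2=1-\det G\le\Tr(1-G)=\|(1-W'W'^*)W\|_2^2\le\|W-W'\|_2^2.\qedhere
\]
\end{proof}

The following estimate is a form of the comparison between Hellinger and $\chi^2$ distances for operators.

\begin{lem}\label{lem:sqrt}
Let $A,A'\ge0$ be bounded, let $R=A'-A$ be Hilbert--Schmidt, and put $Q_t=\chi_{[0,t]}(A)$. Then
\[
\|\sqrt{A'}-\sqrt A\|_2^2\le4\int_0^\infty\|Q_tRQ_t\|_2^2\,\frac{\de t}{t^2}.
\]
\end{lem}
\begin{proof}
Let $\eta>0$ and $A_s=A+\eta+sR\ge(1-s)(A+\eta)$, for $0\le s<1$. Denote by $\mathcal L_s$ and $\mathcal R_s$ left and right multiplication by $A_s$. They are commuting positive operators on the Hilbert--Schmidt class, and $\partial_s\sqrt{A_s}=(\sqrt{\mathcal L_s}+\sqrt{\mathcal R_s})^{-1}R$. Since inversion reverses the operator order,
\[
\|\partial_s\sqrt{A_s}\|_2^2\le\langle R,(\mathcal L_s+\mathcal R_s)^{-1}R\rangle\le\frac{\langle R,(\mathcal L_0+\mathcal R_0)^{-1}R\rangle}{1-s}.
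\]
For $a,b\ge0$ we have $(a+b+2\eta)^{-1}\le\int_0^\infty1_{a\le t}1_{b\le t}\,t^{-2}\de t$. By the spectral theorem, the last numerator is therefore at most the integral in the statement. Take square roots, integrate over $s$, and let $\eta\to0$.
\end{proof}

\section{Spectral projections away from the boundary}\label{sec:proj}
The next lemma follows the Tauberian method of~\cite{Levitan,Safarov}. The pointwise bound in~\eqref{eq:trace} is classical in substance. What we need is an inequality between operators, valid with no information on the negative spectrum. Set $q=2n+8$.

\begin{lem}\label{lem:sandwich}
Let $B$ be a bounded measurable set at distance at least $d>0$ from $\R^n\setminus\Omega$, and let $P$ be a Fermi state with wave number $k$. Put
\be
R=1_B(P-P_k)1_B,\qquad D=1_Bw(|p|)1_B,\qquad w(r)=C(1+d|r-k|)^{-q}.\label{eq:D}
\ee
For a suitable $C$ we have $-D\le R\le D$. Consequently,
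\be
\|R\|_1\le\Tr D\le\frac{C|B|}{d}\Big(k+\frac1d\Big)^{n-1},\qquad |R(x,y)|\le\frac Cd\Big(k+\frac1d\Big)^{n-1}\ \text{a.e.}\label{eq:trace}
\ee
\end{lem}
\begin{proof}
By scaling, take $d=1$. By density, it suffices to estimate $\langle\varphi,(P-P_k)\varphi\rangle$ for $\varphi\in C_0^\infty(\Omega)$ supported at distance greater than $3/4$ from $\R^n\setminus\Omega$. Let $\mu$ and $\mu_0$ be the spectral measures of $\varphi$ for $H$ and for the Laplacian on $\R^n$.

For $|t|\le3/4$, the free wave $u(t)=\cos(t|p|)\varphi$ belongs to $C_0^\infty(\Omega)$, so $u''=-Hu$. Applying $E_m=\chi_{[-m,m]}(H)$ gives a linear equation with bounded coefficient, whence $E_mu(t)=\cos(t\sqrt H)E_m\varphi$. Let $m\to\infty$. We find that $\cos(t\sqrt\lambda)\in L^2(\mu)$, although it grows exponentially as $\lambda\to-\infty$, and that its integrals against $\mu$ and $\mu_0$ agree. By the theorems of Paley--Wiener and Fubini,
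\be
\int\Phi(\sqrt\lambda)\,\de\mu(\lambda)=\int\Phi(\sqrt\lambda)\,\de\mu_0(\lambda)\label{eq:agree}
\ee
for every even entire function $\Phi\in L^2(\R)$ of exponential type at most $3/4$.

Fix an even Schwartz function $\rho\ge0$ with $\int\rho=1$ and $\hat\rho$ supported in $[-\frac14,\frac14]$. Then $|\rho(\xi+i\tau)|\le C_j(1+|\xi|)^{-j}e^{|\tau|/4}$ for all $j$. Put $\sigma=\rho*(1+|\cdot|)^{-q}$ and
\begin{gather*}
\Phi_0(z)=\int_{-k}^k\rho(z-\xi)\,\de\xi,\qquad\Phi_1(z)=\sigma(z-k)+\sigma(z+k),\\
\Phi_2(z)=(1+k)^{-q}\Big(\frac{\sin(z/2q)}{z/2q}\Big)^q.
\end{gather*}
These functions are admissible in~\eqref{eq:agree}, and are real on both axes. Let $\chi$ be either $\chi_{(-\infty,k^2)}$ or $\chi_{(-\infty,k^2]}$. For $\xi\ge0$,
\[
|\chi(\xi^2)-\Phi_0(\xi)|\le C\Phi_1(\xi),\qquad 0\le\Phi_1(\xi),\Phi_2(\xi)\le C(1+|\xi-k|)^{-q}.
\]
On the imaginary axis we use $\int\rho(i\tau-\xi)\,\de\xi=1$, and obtain
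\[
|1-\Phi_0(i\tau)|+|\Phi_1(i\tau)|\le C(1+k)^{-q}e^{|\tau|/4}\le C\Phi_2(i\tau).
\]
Choose $C_1$ large, and then $C_2$ large. The function $\Psi=C_1\Phi_1+C_2\Phi_2$ satisfies $|\chi(\lambda)-\Phi_0(\sqrt\lambda)|\le\Psi(\sqrt\lambda)$ for \emph{all} real $\lambda$. By~\eqref{eq:agree}, both $\langle\varphi,P\varphi\rangle$ and $\langle\varphi,P_k\varphi\rangle$ lie within $\int\Psi(\sqrt\lambda)\,\de\mu_0$ of $\int\Phi_0(\sqrt\lambda)\,\de\mu_0$. This proves $-D\le R\le D$.

Writing $2R=(D+R)-(D-R)$ gives $\|R\|_1\le\Tr D=(2\pi)^{-n}|B|\int w(|\xi|)\,\de\xi$. By polarisation,
\[
|\langle\varphi,R\psi\rangle|\le\langle\varphi,D\varphi\rangle^{1/2}\langle\psi,D\psi\rangle^{1/2}\le\|\varphi\|_{L^1}\|\psi\|_{L^1}(2\pi)^{-n}\int w(|\xi|)\,\de\xi.
\]
The last integral is at most $Cd^{-1}(k+d^{-1})^{n-1}$, and~\eqref{eq:trace} follows.
\end{proof}

\section{Universality in the bulk}\label{sec:bulk}
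\begin{theorem}[Universality in total variation]\label{thm:main}
Let $H$ be any realisation of the Laplacian on an open set $\Omega\subset\R^n$, and let $P$ be a Fermi state with wave number $k\ge0$. If $B$ is a ball of radius $\ell$ at distance $d>0$ from $\R^n\setminus\Omega$, then
\be
\TV_B(P,P_k)\le C\,\frac{\ell}{d}\,(1+k\ell)^{(n-1)/2},\label{eq:main}
\ee
where $C$ depends only on $n$.
\end{theorem}

\begin{rmk}
For fixed $d$, the right-hand side tends to zero when $k\ell=o(k^{2/(n+1)})$. The ball then contains $o(N^{2/(n+1)})$ particles, with $N\asymp k^n$. The trace norm alone would give $(k\ell)^{n-1}$ in place of $(k\ell)^{(n-1)/2}$.\qed
\end{rmk}

On $(0,2\pi)$, the self-adjoint extensions $H_U$ are labelled by $U\in\mathrm U(2)$. In the convention of~\cite{CMO}, the boundary condition reads
\be
b-ib'=U(b+ib'),\qquad b=\begin{pmatrix}\psi(2\pi)\\ \psi(0)\end{pmatrix},\quad b'=\begin{pmatrix}-\psi'(2\pi)\\ \psi'(0)\end{pmatrix}.\label{eq:bc}
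\ee
Let $P_{U,N}$ be the projection onto the first $N$ eigenfunctions, chosen arbitrarily in case of degeneracy. Let $F_{T,\mu}(\lambda)=(1+e^{(\lambda-\mu)/T})^{-1}$. The following statement strengthens Theorems 1 and 5(ii) of~\cite{CMO}.

\begin{cor}[The interval]\label{cor:interval}
There is an absolute constant $C$ such that, for all $U\in\mathrm U(2)$, $N\ge3$, $T>0$, $\mu\in\R$, $0<d\le\pi$ and measurable $J\subset[d,2\pi-d]$,
\begin{gather*}
\TV_J(P_{U,N},P_{N/2})\le\frac{C|J|}d,\qquad\TV_J\big(F_{T,\mu}(H_U),F_{T,\mu}(p^2)\big)\le\frac{C|J|}d,\\
\sup_{x,y\in(d,2\pi-d)}\Big|P_{U,N}(x,y)-\frac{\sin(N(x-y)/2)}{\pi(x-y)}\Big|\le\frac Cd.
\end{gather*}
In particular, the kernels rescaled around an interior point converge locally uniformly to the sine kernel at rate $1/N$, even if $U$ varies with $N$.
\end{cor}
\begin{proof}
The operator $H_U$ and the Dirichlet Laplacian extend a symmetric operator with deficiency indices $(2,2)$, so their counting functions differ by at most $2$. Thus $P_{U,N}$ is a Fermi state with $|k-N/2|\le1$. The kernel of $P_k-P_{N/2}$ is bounded by $1/\pi$, and its compression to $J$ has trace norm at most $|J|/\pi$. Now apply~\eqref{eq:trace} and~\eqref{eq:TV1}. The function $F_{T,\mu}$ is an average of the functions $\chi_{(-\infty,E)}$, so it suffices to average the trace norm bound. For $E<0$ use $0\le\chi_{(-\infty,E)}(H_U)\le\chi_{(-\infty,0]}(H_U)$ and Lemma~\ref{lem:sandwich} with $k=0$.
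\end{proof}

The idea behind Theorem~\ref{thm:main} is that $R$ perturbs about $(k\ell)^{n-1}$ modes near the Fermi surface, each by an amount $\ell/d$. These errors add in quadrature, provided they avoid the modes that are almost surely empty or almost surely occupied. The next two lemmas express these two points. In both, $B$ is the unit ball, $k\ge2$, and
\be
\ve=1/d\le1,\qquad M=k^{n-1},\qquad K_0=1_BP_k1_B.\label{eq:norm}
\ee
We write $D=T^*T$, with $T=w(|p|)^{1/2}1_B$. The first lemma uses the cube decomposition of Birman and Solomyak~\cite{BS}.

\begin{lem}\label{lem:T}
We have $\|T\|_1\le C\ve^{1/2}M$.
\end{lem}
\begin{proof}
Split frequency space into unit cubes $Q$, with centres $\xi_Q$. Expanding $e^{-i(\xi-\xi_Q)\cdot x}$ in its Taylor series writes $1_Q(p)T$ as a sum of rank one operators, and gives $\|1_Q(p)T\|_1\le C(\int_Qw)^{1/2}$. Suppose that the distance of $Q$ from the sphere $|\xi|=k$ lies in $[j,j+1)$. On $Q$ we then have $w\le C(1+||\xi|-k|/\ve)^{-2}(1+j)^{2-q}$. Every sphere meets $Q$ in a set of bounded area, so $\int_Qw\le C\ve(1+j)^{2-q}$. There are at most $CM(1+j)^{n-1}$ such cubes, and the sum over $j$ converges because $q>2n+2$.
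\end{proof}

\begin{lem}\label{lem:modes}
Let $A$ be $K_0$ or $1-K_0$. If $f\in L^2(B)$ is a unit vector and $t=\langle f,(A+\ve D)f\rangle$, then $\langle f,Df\rangle\le C\ve t^{3/4}$.
\end{lem}
\begin{proof}
Note that $t\le C$. For $|h|\le1$ define $V(h)\in L^2(S^{n-1})$ by $V(h)(\omega)=M^{1/2}\hat f((k+h)\omega)$. Plancherel's theorem, applied to the functions $x^\alpha f$, gives $\int_{-1}^1\|V^{(j)}\|^2\de h\le C$ for $j\le4$. By the Sobolev inequality in one variable,
\be
\sup_{|h|\le1}\|V^{(j)}(h)\|\le C,\qquad j\le3.\label{eq:V}
\ee
Thus $V(h)=V_0+V_1h+V_2h^2+O(|h|^3)$.

Depending on the choice of $A$, the integral of $\|V\|^2$ over $[-1,0]$ or over $[0,1]$ is at most $Ct$. Set $\eta=\max\{\ve,\min\{1,t^{1/7}\}\}$. The integral of $\|V_0+V_1h+V_2h^2\|^2$ over $[-\eta,0]$ or over $[0,\eta]$ is then at most $C\eta^7$. Equivalence of norms on quadratic polynomials yields $\|V_j\|\le C\eta^{3-j}$. Hence $\|V(h)\|\le C(\eta+|h|)^3\le C\eta^3(1+|h|/\ve)^3$, and
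\[
\langle f,Df\rangle\le C\int_{-1}^1(1+|h|/\ve)^{-q}\|V(h)\|^2\de h+C\ve^q\le C\ve\eta^6.
\]
If $\eta>\ve$, then $\eta^6\le t^{6/7}\le Ct^{3/4}$. If $\eta=\ve$, we combine the last bound with $\langle f,Df\rangle\le t/\ve$, and get $\langle f,Df\rangle\le C(\ve^7)^{1/4}(t/\ve)^{3/4}=C\ve t^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By translation and scaling, $B$ is the unit ball. We may assume $\ve=1/d\le1$, since otherwise~\eqref{eq:main} is trivial. If $k<2$, the claim follows from~\eqref{eq:TV1} and~\eqref{eq:trace}. Let $k\ge2$ and $K=K_0+R$, and let $(A,A')$ be either $(K_0,K)$ or $(1-K_0,1-K)$.

We apply Lemma~\ref{lem:sqrt} to $A+\ve D$ and $A'+\ve D$, whose difference is $\pm R$. Let $Q_t=\chi_{[0,t]}(A+\ve D)$. By Lemma~\ref{lem:modes}, $\|TQ_t\|^2\le C\ve\min\{t,1\}^{3/4}$. The operators $Q_t(D\pm R)Q_t$ are positive, so their product has non-negative trace. This gives the first inequality in
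\[
\|Q_tRQ_t\|_2^2\le\|Q_tDQ_t\|_2^2\le\|TQ_t\|^3\|T\|_1\le C\ve^2M\min\{t,1\}^{9/8},
\]
and Lemma~\ref{lem:T} gives the last. The right-hand side is integrable against $\de t/t^2$. Therefore
\[
\|\sqrt{A'+\ve D}-\sqrt{A+\ve D}\|_2^2\le C\ve^2M.
\]
By~\eqref{eq:PS}, removing $\ve D$ changes each square root by at most $(\ve\Tr D)^{1/2}\le C\ve M^{1/2}$ in Hilbert--Schmidt norm. Hence $\|\sqrt{A'}-\sqrt A\|_2\le C\ve M^{1/2}$ for both pairs, and~\eqref{eq:TV2} completes the proof.
\end{proof}

\section{Optimality in higher dimensions}\label{sec:sharp}
\begin{theorem}[Sharpness for $n\ge2$]\label{thm:sharp}
Let $\Omega$ and $B$ be concentric balls in $\R^n$ with radii $L$ and $\ell\le L/2$. Let $k\ell\ge C$, and put $d=L-\ell$ and $\beta=\min\{1,(\ell/d)(k\ell)^{(n-1)/2}\}$.
\begin{itemize}
\item[i)] If $n\ge2$, there are a realisation $H$ on $L^2(\Omega)$ and a Fermi state $P$ with wave number $k$, which is a projection, such that $\TV_B(P,\Xi)\ge c\beta$ for every stationary point process $\Xi$ on $\R^n$.
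\item[ii)] If $n\ge3$ and $H$ is the Dirichlet Laplacian, there is $k'$ with $|k'-k|\le4/L$ such that $\TV_B(\chi_{(-\infty,k'^2]}(H),P_{k'})\ge c\beta$.
\end{itemize}
\end{theorem}

\begin{rmk}
The realisation in i) is of Krein type; it is non-local and depends on $k$. We do not determine the rate for a prescribed domain and boundary condition when $n\ge2$. In particular, we do not know whether~\eqref{eq:main} is sharp for planar Dirichlet problems.\qed
\end{rmk}

Both parts are proved with characteristic functions of linear statistics. Use the normalisation~\eqref{eq:norm}. Fix a smooth function $0\le f_1\le1$, equal to $1$ for $|x|\le1/2$ and supported in $|x|<3/4$. Let $f_2$ be its translate by a vector of length $1/4$. For small $\theta>0$ put $g_j=e^{i\theta f_j}-1$ and $\psi_j(K)=\det(1+g_jK)$. Differentiating along $K_s=K_0+sR$, with $K=K_1$, gives
\be
\frac{\psi_j(K)}{\psi_j(K_0)}=\exp\int_0^1\Tr[(1+g_jK_s)^{-1}g_jR]\,\de s=\exp\big(i\theta\Tr f_jR+O(\theta^2\|R\|_1)\big).\label{eq:char}
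\ee
Under $P_k$, the variance of $\sum_xf_j(x)$ is $\frac12\|[P_k,f_j]\|_2^2\le CM\int|\xi||\hat f_j|^2\de\xi$. Hence
\be
\psi_1(K_0)=\psi_2(K_0),\qquad|\psi_1(K_0)|\ge1-C\theta^2M.\label{eq:char0}
\ee
These formulae hold for $n=1$ as well.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We take $\theta=\theta_0\min\{M^{-1/2},(\ve M)^{-1}\}$, with $\theta_0$ a small constant. Then $\theta\ve M=\theta_0\beta$. Since $\|R\|_1\le C\ve M$, the exponents in~\eqref{eq:char} are $O(\theta_0)$, and $|\psi_1(K_0)|\ge1/2$.

i) Let $\mathcal N=\{u\in L^2(\Omega):-\Delta u=k^2u\}$, with orthogonal projection $P_{\mathcal N}$. The operator $-\Delta$ on $C_0^\infty(\Omega)+\mathcal N$ is symmetric and commutes with complex conjugation, so it has a self-adjoint extension $H$. Put $f=f_1-f_2$ and $Y=P_{\mathcal N}fP_{\mathcal N}$. By Lemmas~\ref{lem:sandwich} and~\ref{lem:modes}, $1_BP_{\mathcal N}1_B\le2D\le C\ve$. Thus $Y$ is trace class and $\|Y\|\le C\ve$.

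Consider the map $\mathcal E\colon L^2(S^{n-1})\to\mathcal N$ given by $\mathcal Ev(x)=M^{1/2}\int v(\omega)e^{ik\omega\cdot x}\de\omega$. The bound~\eqref{eq:V} on $V(0)$, rescaled to the ball $\Omega$, gives $\|\mathcal E\|^2\le CL\le C/\ve$. On the other hand,
\[
\|\mathcal E^*Y\mathcal E\|_2^2=\|\mathcal E^*f\mathcal E\|_2^2=(2\pi)^nM^2\iint|\hat f(k(\omega-\omega'))|^2\de\omega\,\de\omega'\ge cM
\]
for large $k$. Indeed, by Fatou's lemma, the lower limit of $M$ times the double integral is at least $\int_{S^{n-1}}\int_{\omega^\perp}|\hat f|^2$, which is positive because $n\ge2$. It follows that $\|Y\|_2^2\ge c\ve^2M$, and $\|Y\|_1\ge\|Y\|_2^2/\|Y\|\ge c\ve M$.

Let $P^\pm$ be the sum of $\chi_{(-\infty,k^2)}(H)$ and the projection onto the positive, respectively negative, spectral subspace of $Y$. These are Fermi states, and $\Tr f(P^+-P^-)=\|Y\|_1$. One of them therefore has $|\Tr fR|\ge c\ve M$. For this state,~\eqref{eq:char} and~\eqref{eq:char0} give $|\psi_1(K)-\psi_2(K)|\ge c\theta\ve M$. Under a stationary process the two statistics have equal expectations, so $4\,\TV_B(P,\Xi)\ge c\theta\ve M$.

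ii) Move $k$ by at most $\pi/(2L)$ so that $kL-(n+1)\pi/4\in\pi\Z$. Let $\delta>0$ be a small constant. We may assume $k\ell^2\le\delta L$. Otherwise we shrink $B$ until equality holds; then $k\ell=(\delta kL)^{1/2}$ is still large, and $\beta\ge\delta$ for the smaller ball because $n\ge3$. Now normalise $\ell=1$, so that $k\le\delta L$.

The eigenfunctions with eigenvalue $\kappa^2$ are products of $r^{(1-n)/2}y(r)$ and a spherical harmonic of degree $j$. Here $y(r)=\sqrt rJ_\nu(\kappa r)$, $\nu=j+(n-2)/2$ and $y(L)=0$. Uniformly for $z\ge1+\nu^2$, one has~\cite[Chapter 7]{Olver}
\[
\sqrt{\pi z/2}\,J_\nu(z)=\cos(z-\nu\pi/2-\pi/4)+O((1+\nu^2)/z).
\]
So each even $j$ with $\nu\le k/10$ has an eigenvalue with $|\kappa-k|\le C_1\delta/L$. This gives at least $cM$ orthonormal eigenfunctions.

Each of them has mass at least $c\ve$ in $|x|\le1/2$. To see this, write $y''+Qy=0$ with $Q=\kappa^2-(\nu^2-\frac14)/r^2$. On $[\frac14,L]$ the function $Q$ is monotone and lies between $\kappa^2/2$ and $\kappa^2$. The amplitude $a=y^2+y'^2/Q$ satisfies $|a'|\le a|Q'|/Q$, so it is comparable there to $y'(L)^2/\kappa^2$. Integrating $(yy')'=Qa-2Qy^2$ gives $\int_{1/4}^{1/2}y^2\ge c\,y'(L)^2/\kappa^2$ for large $k$. Lommel's formula gives $\int_0^Ly^2=Ly'(L)^2/(2\kappa^2)$, and the claim follows.

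With $k_\pm=k\pm2C_1\delta/L$, we conclude that
\[
\Tr f_1\chi_{(k_-^2,k_+^2]}(H)\ge c\ve M,\qquad\Tr f_1(P_{k_+}-P_{k_-})\le C\delta\ve M,
\]
where $c$ and $C$ do not depend on $\delta$. For small $\delta$, one of the choices $k'=k_\pm$ thus has $|\Tr f_1R|\ge c\ve M$. Then~\eqref{eq:char} and~\eqref{eq:char0} give $|\psi_1(K)-\psi_1(K_0)|\ge c\theta\ve M$.
\end{proof}

\section{Individual boundary conditions on the interval}\label{sec:interval}
Fix $U\in\mathrm U(2)$ and $x_0\in(0,2\pi)$; constants may now depend on both. Let $\Pi$ be the orthogonal projection onto $\ker(U+1)$, and put $S=1-2\Pi\in\mathrm U(2)$. This matrix is the high energy limit of the scattering matrix of the boundary~\cite{KS,BE}.

We call the pair $(U,N)$ \emph{transparent} if the diagonal of $S$ vanishes and the $N$-particle ground state of $H_S$ is unique. The first condition says that $H_S$ is pseudo-periodic. The second then excludes only $S=\sigma_1$ with $N$ even and $S=-\sigma_1$ with $N$ odd, where $\sigma_1$ is the first Pauli matrix. Dirichlet, Neumann, Zaremba and Robin conditions are never transparent. A $\delta$-potential on the circle is transparent for odd $N$.

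\begin{theorem}[Exact rates on the interval]\label{thm:interval}
Suppose that the $N$-particle ground state of $H_U$ is unique. Let $J=(x_0-\ell,x_0+\ell)$, with $C/N\le\ell\le\frac12\min\{x_0,2\pi-x_0\}$.
\begin{itemize}
\item[i)] If $(U,N)$ is not transparent, then
\[
c\ell\le\inf_\Xi\TV_J(P_{U,N},\Xi)\le\TV_J(P_{U,N},P_{N/2})\le C\ell,
\]
where $\Xi$ ranges over all stationary point processes on $\R$.
\item[ii)] If $(U,N)$ is transparent, then $c\ell^2\le\TV_J(P_{U,N},P_{N/2})\le C\ell^2$.
\end{itemize}
\end{theorem}

\begin{rmk}
Thus, for every $U$, the distance from the sine process tends to zero if and only if the window contains $o(N)$ particles. For the classical groups, the orders found in~\cite{Cai} are exact for the whole configuration. The conjecture made there concerns the number of points alone, and is not addressed here.\qed
\end{rmk}

The proof of i) has two steps. Reflection at the boundary leaves in the kernel a term oscillating like $e^{-ik(x+y)}$. This term is then detected by a multiplicative statistic with winding number one.

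\begin{lem}\label{lem:kernel}
Let $N$ be large and such that the $N$-particle ground state of $H_S$ is unique. Then $P_{U,N}=\chi_{(-\infty,k^2)}(H_U)$ for some $k=N/2+O(1)$, and
\be
\|P_{U,N}-P_{S,N}\|_1\le\frac{C\log N}N,\qquad\|1_J(P_{U,N}-P_{S,N})1_J\|_1\le\frac{C\ell}N.\label{eq:US}
\ee
Moreover, near $(x_0,x_0)$,
\be
(P_{U,N}-P_k)(x,y)=\sum_{\varsigma,\varsigma'=\pm}a_{\varsigma\varsigma'}(x,y)\,e^{ik(\varsigma x+\varsigma'y)},\label{eq:amp}
\ee
where the amplitudes and their first derivatives are bounded uniformly in $N$, and $|a_{--}(x_0,x_0)|=\alpha|S_{11}|+O(1/N)$ with $c\le\alpha\le C$.
\end{lem}
\begin{proof}
Condition~\eqref{eq:bc} is equivalent to $\Pi b=0$ and $(1-\Pi)b'=\Lambda b$, with $\Lambda$ a Hermitian operator on $\ker\Pi$. For $H_S$ we have the same $\Pi$, and $\Lambda=0$. At wave number $\kappa$, the outgoing amplitudes at the two ends are obtained from the incoming ones by the matrix
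\[
S(\kappa)=-\Pi+(i\kappa-\Lambda)^{-1}(i\kappa+\Lambda)(1-\Pi)=S+O(1/|\kappa|).
\]
Put $\zeta=e^{2\pi i\kappa}$ and $e(x)=(e^{i\kappa(2\pi-x)},e^{i\kappa x})^T$. For $\operatorname{Im}\kappa>0$, the kernel of $(H_U-\kappa^2)^{-1}$ is
\be
\frac i{2\kappa}\Big(e^{i\kappa|x-y|}+e(x)^T\mathsf W(\kappa)e(y)\Big),\qquad\mathsf W(\kappa)=(1-\zeta S(\kappa)\sigma_1)^{-1}S(\kappa).\label{eq:green}
\ee
Indeed, if the outgoing amplitudes form the vector $v$, the incoming ones form $e(y)+\zeta\sigma_1v$. Likewise, for $\kappa>0$, the multiplicity of $\kappa^2$ as an eigenvalue is $\dim\ker(1-\zeta S(\kappa)\sigma_1)$. For $H_S$ the matrix $\mathsf W$ becomes
\[
\mathsf W_S=\frac{S+\zeta(\det S)\sigma_1}{\delta},\qquad\delta=\det(1-\zeta S\sigma_1).
\]

We choose $k$ in a grid $\mathcal G$. If $S=\pm1$, then $\delta=1-\zeta^2$, and we take $\mathcal G=\frac14+\frac12\Z$. Otherwise $\delta=1-2\gamma\zeta+\zeta^2$ with $\gamma=\operatorname{Re}S_{12}$. We then take $\mathcal G=\frac12\Z$ if $|\gamma|<1$, and $\mathcal G=\{k:e^{2\pi ik}=-\gamma\}$ if $|\gamma|=1$. In every case, for $k\in\mathcal G$ and $\kappa=k+i\tau$ with $\tau\ge0$,
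\be
c\le\delta\le4,\qquad e^{4\pi ik}S_{11}=-S_{22}.\label{eq:grid}
\ee
Between consecutive positive points of $\mathcal G$ there is exactly one $\kappa$ for which $\kappa^2$ is an eigenvalue of $H_S$. It is simple unless $S=\pm\sigma_1$, when it is double. Hence $P_{S,N}=\chi_{(-\infty,k^2)}(H_S)$ for some $k\in\mathcal G$ with $k=N/2+O(1)$. By~\eqref{eq:grid}, $k^2$ is not an eigenvalue of $H_U$ for large $k$, and $\mathsf W=\mathsf W_S+O(1/|k+i\tau|)$ uniformly in $\tau\ge0$.

Along the path $z=(k+i\tau)^2$, $0<\tau<\infty$, we have $\frac1\pi\operatorname{Im}\int(z-\lambda)^{-1}\de z=\chi_{(-\infty,k^2)}(\lambda)$ for real $\lambda\ne k^2$. The partial integrals are bounded by one. By the spectral theorem and~\eqref{eq:green}, the kernel of $\chi_{(-\infty,k^2)}(H_U)-P_k$ is therefore
\be
\frac{Z(x,y)-\overline{Z(y,x)}}{2\pi i},\qquad Z(x,y)=\int_0^\infty e(x)^T\mathsf W(k+i\tau)e(y)\,\de\tau.\label{eq:Z}
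\ee
Subtract the same formula for $H_S$. The integrand has rank at most two, and $\|e\|^2_{L^2(0,2\pi)}\le C\min\{1,1/\tau\}$, while $\|e\|_{L^2(J)}^2\le C\ell e^{-c\tau}$. So the difference of the two projections has trace norm $O(k^{-1}\log k)$, and its compression to $J$ has trace norm $O(\ell/k)$. In particular their ranks agree for large $k$, which proves the first assertion and~\eqref{eq:US}.

Expanding~\eqref{eq:Z} gives~\eqref{eq:amp}, with
\[
a_{--}(x_0,x_0)=\frac1{2\pi i}\int_0^\infty\frac{e^{4\pi ik}S_{11}e^{-2\tau(2\pi-x_0)}-S_{22}e^{-2\tau x_0}}{\delta}\,\de\tau+O(1/k).
\]
By~\eqref{eq:grid} the two terms have the same sign, and the last assertion follows.
\end{proof}

\begin{rmk}
By~\eqref{eq:TV1} and~\eqref{eq:US}, the ground state with a fixed Robin parameter is within $O(N^{-1}\log N)$ of the Neumann ground state, that is of $\mathrm{SO}(2N)$, on the whole interval. Similarly, a fixed $\delta$-potential gives $\mathrm U(N)$ for odd $N$. Edge limits that depend on the coupling constant, as in~\cite[Theorems 2 and 3]{CMO}, therefore require that constant to grow with $N$.\qed
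\end{rmk}

Fix $g=e^{i\phi}$, where $\phi$ is smooth and real, with $\phi(s)=0$ for $s\le-\frac12$ and $\phi(s)=2\pi$ for $s\ge\frac12$. The statistic $\prod_xg(x)$ is a local version of the twist operator of Lieb, Schultz and Mattis~\cite{LSM}.

\begin{lem}\label{lem:twist}
There are $u_0\in L^2(-\frac12,\frac12)$ with $\int u_0=2\pi i$, and numbers $\Theta_k$ with $c\le|\Theta_k|\le C$, such that for trace class $R$ on $L^2(-\frac12,\frac12)$,
\begin{multline*}
\det(1+(g-1)(P_k+R))-\det(1+(g-1)P_k)\\
=\Theta_k\iint u_0(s)u_0(s')e^{ik(s+s')}R(s,s')\,\de s\,\de s'+o(\|R\|_1)
\end{multline*}
as $k\to\infty$ and $\|R\|_1\to0$ jointly.
\end{lem}
\begin{proof}
Let $\pi_\pm$ be the projections onto the Hardy spaces $H^2_\pm$ of positive and negative frequencies. Let $\mathfrak b(s)=(s-i)/(s+i)$. Since $g/\mathfrak b$ has winding number zero, it has a logarithm $h$ in the Sobolev space $H^1(\R)$. With $g_\pm=\exp(\pm\pi_\pm h)$ we obtain the Wiener--Hopf factorisation $g=\mathfrak bg_+/g_-$. The functions $g_\pm$ and their inverses are bounded and analytic in the respective half-planes, and $g_\pm-1\in H_\pm^2$.

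If $a\in H_+^2$ and $ga\in H_-^2$, then $\mathfrak bg_+a\in H_+^2\cap H_-^2$, so $a=0$. If $a\in H^2_-$ and $ga\in H^2_+$, then $a/g_-$ lies in $H_-^2\cap\bar{\mathfrak b}H_+^2$, which is spanned by $1/(s-i)$. So $a$ is a multiple of $a_0=g_-/(s-i)$. Thus the two Hankel operators $\Gamma_\pm=\pi_\pm g\pi_\mp$, which are contractions, have between them exactly one singular value equal to $1$. Set
\[
u_0=(1-g)a_0=\frac{g_-}{s-i}-\frac{g_+}{s+i}.
\]
This function is supported in $[-\frac12,\frac12]$. A product of two elements of the same Hardy space has zero integral, so $\int u_0=\int(\frac1{s-i}-\frac1{s+i})\de s=2\pi i$.

Let $A=1+(g-1)P_k=gP_k+(1-P_k)$. Then $A^*A=1+\Gamma+\Gamma^*$, with $\Gamma=(1-P_k)gP_k$. So the singular values of $A$ other than $1$ are $(1\pm s_j)^{1/2}$, where $s_j$ are those of $\Gamma$. The Fourier transform of $g-1$ is a Schwartz function. Hence the block of $g-1$ between two unit frequency intervals at distance $j$ has trace norm $O((1+j)^{-4})$, and $\Gamma_\pm$ are trace class. Up to $o(1)$ in trace norm, $\Gamma$ is the orthogonal sum of its block from $(0,k)$ to $(k,\infty)$ and its block from $(-k,0)$ to $(-\infty,-k)$. After shifting frequencies by $\mp k$, these blocks converge to $\Gamma_\pm$ in trace norm. Consequently, the smallest singular value $\sigma$ of $A$ tends to $0$, the others are bounded below, and their product has a finite positive limit.

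Choose unit vectors with $Au=\sigma v$ and $A^*v=\sigma u$, and put $A'=A+v\langle u,\cdot\rangle$. Then $\|A'^{-1}\|\le C$ and $c\le|\det A'|\le C$. For $E=(g-1)R$ we have
\[
\det(A+E)=\det(A'+E)\big(1-\langle u,(A'+E)^{-1}v\rangle\big).
\]
Expanding in $E$, with $A'u=(1+\sigma)v$ and $A'^*v=(1+\sigma)u$, gives
\be
\det(A+E)-\det A=\det A'\,\langle v,Eu\rangle+O(\sigma\|E\|_1+\|E\|_1^2).\label{eq:pert}
\ee
It remains to identify $u$ and $v$. Put $a_k=e^{iks}a_0$ and $u_k=(1-g)a_k=e^{iks}u_0$. We have $P_kga_k=0$, and $(1-P_k)a_k\to0$ in $L^2$. Hence $Au_k\to0$ and $A^*\bar a_k\to0$. By the gap in the singular values, $u$ and $v$ agree, up to phases and errors $o(1)$, with $u_k/\|u_0\|$ and $\bar a_k/\|a_0\|$. Finally, $\langle\bar a_k,Eu_k\rangle=-\iint u_k(s)R(s,s')u_k(s')\,\de s\,\de s'$. Substitution in~\eqref{eq:pert} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
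Since $\TV_J$ increases with $J$, it suffices to prove the lower bounds for $\ell$ smaller than a constant and $N\ell$ larger than a constant.

i) The upper bound is Corollary~\ref{cor:interval}. We claim that~\eqref{eq:amp} holds for some $k=N/2+O(1)$, with $|a_{--}(x_0,x_0)|\ge c$. If $S_{11}\ne0$, this is Lemma~\ref{lem:kernel}. Otherwise $S=\pm\sigma_1$, and the lemma applies to $N-1$ and $N+1$. For $N-1$ it gives $a_{--}(x_0,x_0)=O(1/N)$. The $N$th eigenvalue $\kappa^2$ is simple, with $k<\kappa<k+1$. Now $U$ commutes with $\sigma_1$, so $H_U$ commutes with the reflection $x\mapsto2\pi-x$. The $N$th eigenfunction is thus $\pi^{-1/2}+o(1)$ times $\cos\kappa(x-\pi)$ or $\sin\kappa(x-\pi)$. Adding it preserves the form~\eqref{eq:amp}, and contributes to $a_{--}$ a term of modulus $1/(4\pi)+o(1)$. This proves the claim.

Let $x_1=x_0+\pi/(2k)$, and consider the statistics $G_j=\prod_xg((x-x_j)/\ell)$, $j=0,1$. They depend only on the configuration in $J$. We apply Lemma~\ref{lem:twist} with wave number $k\ell$ to
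\[
R_j(s,s')=\ell\,(P_{U,N}-P_k)(x_j+\ell s,x_j+\ell s').
\]
By~\eqref{eq:trace}, $\|R_j\|_1\le C\ell$. In the double integral, replace each amplitude in~\eqref{eq:amp} by its value at $(x_0,x_0)$, at a cost $O(\ell^2)$. By the Riemann--Lebesgue lemma, only the term $a_{--}$ contributes to leading order. Hence, as $\ell\to0$ and $k\ell\to\infty$,
\[
\E G_j=\det(1+(g-1)P_{k\ell})-4\pi^2\Theta_{k\ell}\,a_{--}(x_0,x_0)\,e^{-2ikx_j}\ell+o(\ell).
\]
Since $e^{-2ikx_1}=-e^{-2ikx_0}$, we get $|\E G_0-\E G_1|\ge c\ell$. Under a stationary process the two expectations coincide, so $4\,\TV_J(P_{U,N},\Xi)\ge c\ell$.

ii) By~\eqref{eq:US} and~\eqref{eq:TV1}, replacing $U$ by $S$ changes the distance by at most $C\ell/N$. This is a small multiple of $\ell^2$ when $N\ell$ is large. The ground state of $H_S$ consists of $N$ consecutive plane waves, so its process is the eigenvalue process of $\mathrm U(N)$. After rescaling $J$ to $(-1,1)$, the two kernels to be compared are
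\[
K(s,s')=\frac{\ell\sin(Nz/2)}{2\pi\sin(z/2)},\qquad K_0(s,s')=\frac{\ell\sin(Nz/2)}{\pi z},\qquad z=\ell(s-s').
\]
The function $1/(2\sin(z/2))-1/z$ is analytic for $|z|<2\pi$ and vanishes at $0$. As in~\cite{Cai}, its Taylor series expands $R=K-K_0$ into rank one operators, and gives $\|R\|_1\le C\ell^2$. The upper bound follows from~\eqref{eq:TV1}.

For the lower bound, expand the integral in~\eqref{eq:char} one order further. Since $R(s,s)=0$, it equals
\[
\frac{\theta^2}2\iint f_1(s)f_1(s')\big(K(s,s')^2-K_0(s,s')^2\big)\de s\,\de s'+O(\theta^3\ell^2).
\]
We have $K^2-K_0^2\ge\ell^2\sin^2(Nz/2)/(12\pi^2)$, so the double integral is at least $c\ell^2$. For a small fixed $\theta$, it follows from~\eqref{eq:char0} that $|\psi_1(K)-\psi_1(K_0)|\ge c\ell^2$.
\end{proof}

\end{document}
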